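\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,tikz}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h_4}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ee}{\mathbf e}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lc}{lc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weight modules for the Nappi-Witten VOA]{Weight modules for the Nappi-Witten vertex operator algebra: blocks, projective covers and fusion rules}
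\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c and Babichenko \cite{AB} realized the irreducible relaxed modules for the Nappi-Witten VOA $V^1(\h)$ by inverse quantum Hamiltonian reduction. They also constructed logarithmic modules of rank two and conjectured that these are projective in a suitable category. We determine the entire category of finite-length weight $V^1(\h)$--modules: each block is given by one of four explicit quivers with relations. We show that inverse reduction realizes every module in the relaxed blocks, we construct logarithmic modules of every rank, and we prove the projectivity conjectures of \cite{AB}. We then compute the fusion rules for all triples of irreducible weight modules. They imply that this category is not a vertex tensor category. Restricting to the sector with finite fusion rules does not help, since there we find products of intertwining operators which diverge.
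\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physics background}
The Nappi-Witten model \cite{NW} is the WZW model of a four-dimensional non-reductive group whose invariant metric is a plane wave. Kiritsis and Kounnas \cite{KK} expressed its currents through four free bosons, two of which are twisted by a rotation. D'Appollonio and Kiritsis \cite{DAK} computed three- and four-point functions for the representations with unitary ground states and for some of their spectral flows. They found logarithms, which they attributed to a continuum of intermediate states. We shall see that the underlying vertex algebra has both a continuum of fusion channels and logarithmic modules of unbounded rank.

\subsection{Weight modules: state of the art}
Let $V=V^1(\h)$. Highest weight $V$--modules were studied in \cite{BJP}, and the irreducible relaxed highest weight modules were classified in \cite{BKRS}. The closest work to ours is \cite{AB}. There $V$ is embedded into $L^{HVir}\otimes\Pi$, where $L^{HVir}$ is the Heisenberg-Virasoro vertex algebra of level zero and $\Pi$ is the half-lattice vertex algebra. This gives a realization of the irreducible relaxed modules. It also gives logarithmic modules $\cP_\ell[x,y]$ and $\cP_1(\lambda)$ of rank two, on which the central element $I(0)$ acts by an integer.

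The same paper introduces a category $\cC$ of weight modules and its finite-length subcategory $\cC^{fin}$, and leaves three problems open:
\begin{itemize}
\item to prove that $\cP_1[x,y]$ and $\cP_1(\lambda)$ are projective covers in suitable subcategories \cite[Remarks 8.6 and 8.8]{AB};
\item to determine the fusion rules \cite[Section 9]{AB};
\item to decide whether $\cC^{fin}$ is a vertex tensor category \cite[Remark 8.2]{AB}.
\end{itemize}
Projective covers and tensor structures are known to exist for weight modules of the $\beta\gamma$ system \cite{AW} and of $L_k(\mathfrak{sl}_2)$ at admissible level \cite{ACK,C}. To our knowledge, the three problems for $V$ have remained open. We solve them here.

\subsection{Blocks and inverse Quantum Hamiltonian Reduction}
Our starting point is the free field formula of \cite{KK}. We use it in the manner of the $Z$--algebras of \cite{LW}, as an equivalence of categories. This leads to weight modules over a Weyl algebra of infinite rank, for which quiver methods are well established (cf.\ \cite{FGM}).
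\begin{itemize}
\item We classify the irreducible objects of $\cC$ and describe every block of $\cC^{fin}$ by a quiver with relations (Theorem \ref{thm:blocks}).
\item Every module in a relaxed block has the form $W\otimes\Pi_\ell(\lambda)$ for a unique $L^{HVir}$--module $W$ (Theorem \ref{thm:iqhr}). This extends \cite[Theorem 7.3]{AB} from irreducible modules to whole blocks.
\end{itemize}

\subsection{Logarithmic and projective modules}
\begin{itemize}
\item Every irreducible module is the socle of a logarithmic module of any given rank, and none has a projective cover in $\cC^{fin}$ or $\cC$ (Proposition \ref{prop:rank}).
\item There is an explicit abelian subcategory $\cC_1^{fin}$ which contains all irreducible modules and has enough projectives. All $\cP_\ell[x,y]$ of finite length are projective and injective in it (Theorem \ref{thm:proj}). Such modules exist for every complex value of $I(0)$.
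\item $\cP_1(\lambda)$ is also a projective cover, but necessarily in a different subcategory (Proposition \ref{prop:inf}).
\end{itemize}

\subsection{Fusion rules and tensor products}
\begin{itemize}
\item We find the dimension of the space of intertwining operators for every triple of irreducible objects of $\cC$. It is always $0$, $1$ or $2$ (Theorem \ref{thm:fusion}). For unitary ground states, the corresponding couplings were found by physical methods in \cite{DAK}.
\item Neither $\cC^{fin}$ nor $\cC$ admits tensor products (Proposition \ref{prop:notensor}).
\item The irreducible modules which we call degenerate close under fusion with finitely many channels. Even so, products of their intertwining operators can diverge (Theorem \ref{thm:diverge}).
\end{itemize}

\section{Preliminaries}

\subsection{The vertex algebra $V^1(\h)$ and its weight modules}
A $V$--module is a vector space with four fields $A(z)=\sum_nA(n)z^{-n-1}$, $A=E,F,I,J$, whose only nonzero brackets are
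\begin{gather*}
[E(m),F(n)]=I(m+n)+m\delta_{m+n,0},\qquad [I(m),J(n)]=m\delta_{m+n,0},\\
[J(m),E(n)]=E(m+n),\qquad [J(m),F(n)]=-F(m+n).
\end{gather*}
We write $L(n)$ for the modes of the conformal vector
\[
\omega=\big(E(-1)F(-1)+I(-1)J(-1)-\hf I(-2)-\hf I(-1)^2\big)\mathbf 1 .
\]
\emph{Conjugation} is the automorphism $E\leftrightarrow F$, $I\mapsto-I$, $J\mapsto-J$. \emph{Spectral flow} by $n\in\Z$ replaces $E(z),F(z),I(z)$ by $z^{-n}E(z)$, $z^nF(z)$, $I(z)-n/z$.

Let $\cC$ be the category of modules $M$ on which $I(0)$ and $J(0)$ are semisimple, and which are direct sums of finite-dimensional generalized weight spaces for $I(0),J(0),L(0)$. Let $\cC^{fin}$ consist of the modules of finite length. Since $I(0)$ is central, it suffices to study the subcategories $\cC[i]$ on which $I(0)=i\in\C$. There we denote by $M_{j,\Delta}$ the generalized weight spaces of $(J(0),L(0))$. The \emph{rank} of a module is the order of nilpotency of the nilpotent part $L(0)_{nil}$. We use inequalities between complex numbers whenever their difference is real.

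\subsection{The embedding into $L^{HVir}\otimes\Pi$}\label{sub:emb}
We follow \cite{AB}. The vertex algebra $L^{HVir}$ is freely generated by a Virasoro vector $T_{HVir}$ and a commutative current $I_{HVir}$. Its irreducible highest weight modules are $L^{HVir}[x,y]$, where $I_{HVir}(0)=x$. The half-lattice vertex algebra is $\Pi=M_{c,d}(1)\otimes\C[\Z c]$, with $\langle c,c\rangle=\langle d,d\rangle=0$ and $\langle c,d\rangle=2$. It has irreducible modules $\Pi_\ell(\lambda)$, $\ell\in\Z$, on which $c(0)=-\ell$ and $d(0)$ has spectrum $\ell+2\lambda+2\Z$.

By \cite[Theorem 6.2]{AB}, there is an embedding $V\subset L^{HVir}\otimes\Pi$ such that
\begin{equation}\label{eq:emb}
\begin{gathered}
E=\ee^c,\qquad I=c+I_{HVir},\qquad J=\hf(d+I_{HVir}),\\
\omega=T_{HVir}+\hf c(-1)d-\hf\partial(I_{HVir}+c+d).
\end{gathered}
\end{equation}

\subsection{Modules for the Weyl algebra}
Let $\partial,\mathsf x$ be operators on a space $U$ with $[\partial,\mathsf x]=1$. We need three standard facts.
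\begin{itemize}
\item[(W1)] Let $U_\nu$ be the generalized eigenspaces of $\mathsf x\partial$. Then $\mathsf x:U_\nu\to U_{\nu+1}$ and $\partial:U_{\nu+1}\to U_\nu$ are bijective for $\nu\ne-1$. So all powers of $\mathsf x$ are injective on $U_\nu$ if $\nu\notin\Z_{<0}$, and all powers of $\partial$ are injective on $U_\nu$ if $\nu\notin\Z_{\ge0}$.
\item[(W2)] If $\partial$ is locally nilpotent, then it is surjective.
\item[(W3)] Suppose that each vector in a module for an infinite Heisenberg algebra of nonzero level is killed by all monomials of sufficiently large degree in the positive modes. Then the module is the tensor product of the Fock space and the space of vacuum vectors (cf.\ \cite[Lemma 9.13]{Kac}).
\end{itemize}

\section{Reduction to a Weyl algebra}

In this section we remove the Heisenberg fields $I$ and $J$. Put $\mathcal F=\C[I(-n),J(-n)\mid n>0]$ and
\[
\Omega(M)=\{w\in M\mid I(n)w=J(n)w=0\text{ for }n>0\}.
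\]

\begin{lemma}\label{lem:bound}
Let $M\in\cC[i]$. Then $M=\mathcal F\otimes\Omega(M)$. For any $j,\Delta$ we have $M_{j,\Delta-n}=0$ for all large integers $n$.
\end{lemma}
\begin{proof}
Consider the pairs $(\partial,\mathsf x)=(I(n),J(-n)/n)$ and $(J(n),I(-n)/n)$, $n>0$. The operators $\mathsf x\partial$ commute and preserve each $M_{j,\Delta}$. Let $w\in M_{j,\Delta}$ be a joint eigenvector. Its eigenvalues vanish for large $n$.

Suppose that the eigenvalue for a pair of index $n$ is not in $\Z_{\ge0}$. By (W1), the vectors $J(-mn)\partial^mw\in M_{j,\Delta}$, $m\gg0$, are nonzero and have distinct joint eigenvalues. This contradicts $\dim M_{j,\Delta}<\infty$. So every joint eigenvalue is a finitely supported family of non-negative integers. Each positive mode lowers the sum of this family by one, and (W3) applies.

Finally, $M_{j,\Delta}$ contains $\bigoplus_{n\ge0}I(-1)^n\Omega(M)_{j,\Delta-n}$. Almost all of these summands vanish, which gives the second claim.
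\end{proof}

Let $\mathfrak a_i$ be the Lie algebra with basis $1,J,e_r,f_r$ $(r\in i+\Z)$ and nonzero brackets
\[
[e_r,f_r]=r\cdot1,\qquad [J,e_r]=e_r,\qquad [J,f_r]=-f_r .
\]
The element $1$ always acts as the identity. An $\mathfrak a_i$--module is \emph{smooth} if the series $e(z)=\sum e_rz^{i-r-1}$ and $f(z)=\sum f_rz^{r-i-1}$ are fields. Set
\[
X(z)=\exp\Big(\sum_{n>0}\frac{I(-n)}nz^n\Big)\exp\Big(-\sum_{n>0}\frac{I(n)}nz^{-n}\Big).
\]
The following is a categorical form of the realization in \cite{KK}.

\begin{proposition}\label{prop:Z}
The formulas
\[
E(z)=X(z)e(z),\qquad F(z)=X(z)^{-1}f(z),\qquad J(0)=J
\]
identify smooth $\mathfrak a_i$--modules $\Omega$ with $V$--modules of the form $\mathcal F\otimes\Omega$ on which $I(0)=i$. Submodules and homomorphisms correspond. On $\Omega$ we have
\begin{equation}\label{eq:L0}
L(0)=\sum_{r\ge i}f_re_r+\sum_{r<i}e_rf_r+iJ+\hf i(1-i).
\end{equation}
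In particular, $[L(0),e_r]=(i-r)e_r$ and $[L(0),f_r]=(r-i)f_r$.
\end{proposition}
\begin{proof}
We have $[J(n),X(z)]=z^nX(z)$ for $n\neq0$. Hence the relations of $E,F$ with $I(n),J(n)$, $n\ne0$, say exactly that $X(z)^{-1}E(z)$ and $X(z)F(z)$ act on the factor $\Omega$ only.

Put $A(w)=X(w)^{-1}X'(w)=I(w)-i/w$. Then
\[
X(z)X(w)^{-1}=1+(z-w)A(w)+\hf(z-w)^2\big(A'(w)+A(w)^2\big)+\cdots .
\]
So the relation between $E$ and $F$ is equivalent to
\[
e(z)f(w)\sim\frac1{(z-w)^2}+\frac{i}{w(z-w)},
\]
that is, to $[e_r,f_{r'}]=r\delta_{r,r'}$. The other relations are immediate. Comparing the constant terms of the two operator products gives
\[
{:}E(z)F(z){:}={:}e(z)f(z){:}+\hf\big(I'(z)+I(z)^2\big)+\hf i(1-i)z^{-2}.
\]
Thus $Y(\omega,z)={:}e(z)f(z){:}+{:}I(z)J(z){:}+\hf i(1-i)z^{-2}$, and \eqref{eq:L0} follows.
\end{proof}

Spectral flow changes $i$ by an integer and does not change the operators $J,e_r,f_r$.

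\section{Irreducible modules and blocks}

\subsection{Three families of irreducible modules}
Fix $i\in\C$ and put $\mathsf K=(i+\Z)\setminus\{0\}$. For $r\in i+\Z$ define
\[
\bar r=r\quad(i\notin\Z),\qquad \bar r=r-\hf\operatorname{sgn}(r)\quad(i\in\Z).
\]
Then $\bar{\mathsf K}$ is a coset of $\Z$. We put $\Sigma=\bar{\mathsf K}+\hf$, so that $\Sigma=\Z$ when $i\in\Z$.

Let $\mathfrak b_s\subset\mathfrak a_i$ be spanned by $1$, $J$, the $e_r$ with $\bar r\ge s$, the $f_r$ with $\bar r\le s$, and also $e_0,f_0$ if $i\in\Z$. We consider three kinds of $\mathfrak b_s$--modules $T$. The elements $e_r,f_r$ which are not mentioned act by zero.
\begin{itemize}
\item[(H)] Here $s\in\Sigma$ and $\theta\in\C$. The module $T$ is one-dimensional, with $J=\theta+s$.
\item[(D)] Here $s=\bar k$ with $k\in\mathsf K$, $\theta\in\C$, and $[j]\in\C/\Z$ is different from $[\theta+s+\hf]$. On $T$, the operator $J$ has simple spectrum $[j]$, $e_k$ is bijective, and
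\begin{equation}\label{eq:D}
f_ke_k=k(\theta+s-\hf-J).
\end{equation}
\item[(R)] Here $i\in\Z$, $s=k=0$, $h\in\C\setminus\{0\}$ and $[j]\in\C/\Z$. On $T$, the operator $J$ has simple spectrum $[j]$, $e_0$ is bijective, and $f_0e_0=h$.
\end{itemize}
We denote the resulting $V$--modules $\mathcal F\otimes\operatorname{Ind}_{\mathfrak b_s}^{\mathfrak a_i}T$ by
\[
\cH^i_{s,\theta},\qquad \cD^i_{s,\theta,[j]},\qquad \cR^i_{h,[j]}.
\]
Modules of types (D) and (R) are called \emph{dense}. For type (H) we put $[j]=[\theta+s]$.

Each of these modules is the tensor product of $T$ with a Fock space, and so it is irreducible. To see that it lies in $\cC$, take $\kappa=k$ in the dense case. In case (H), take $\kappa$ strictly between the two $r\in\mathsf K$ with $\bar r=s\pm\hf$. Then $L(0)+(\kappa-i)J(0)$ is a scalar on $T$, and the creation operators $e_r,f_r$ raise it by $|r-\kappa|>0$. So the weight spaces are finite-dimensional.

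In the notation of \cite{AB}, the irreducible relaxed highest weight modules are
\[
\widehat{\mathcal L}_{0,j}=\cH^0_{0,j},\quad
\widehat{\mathcal L}^\pm_{i,j}=\cH^i_{\bar i\mp\frac12,\;j-\bar i\pm\frac12},\quad
\widehat{\mathcal E}_{i,[j],h}=\cD^i_{\bar i,\;\frac hi-\bar i+\frac12,\;[j]},\quad
\widehat{\mathcal R}_{0,[j],h}=\cR^0_{h,[j]}.
\]
Our three families consist of these modules and their spectral flows.

\subsection{Weights of the Weyl algebra}
Let $M\in\cC[i]$ and $\Omega=\Omega(M)$. For $r\in\mathsf K$ put $\hat f_r=f_r/r$ and $N_r=\hat f_re_r$. Put $C=f_0e_0$ if $i\in\Z$, and $C=0$ otherwise. Finally, put
\begin{equation}\label{eq:Theta}
\Theta=J-s+\sum_{\bar r>s}N_r+\sum_{\bar r<s}(N_r+1)\qquad(s\in\Sigma,\ r\in\mathsf K).
\end{equation}
The sums are finite on each vector, and $\Theta$ does not depend on $s$. It commutes with $e_r,f_r$ for $r\ne0$, whereas $[\Theta,e_0]=e_0$ and $[\Theta,f_0]=-f_0$. It acts by $\theta$ on modules of types (H) and (D). The operators $N_r,C,\Theta$ commute and preserve the finite-dimensional spaces $\Omega_{j,\Delta}$.

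Consider sequences $\nu=(\nu_r)_{r\in\mathsf K}$ with $\nu_r=0$ for $r\gg i$ and $\nu_r=-1$ for $r\ll i$.
\begin{itemize}
\item We say that $\nu$ lies in the \emph{chamber} $s\in\Sigma$ if $\nu_r\in\Z_{\ge0}$ for $\bar r>s$ and $\nu_r\in\Z_{<0}$ for $\bar r<s$. The \emph{corner} $\nu^s$ is the sequence in this chamber with entries $0$ and $-1$.
\item We say that $\nu$ lies on the \emph{wall} $k\in\mathsf K$ if $\nu_k\notin\Z$, $\nu_r\in\Z_{\ge0}$ for $r>k$, and $\nu_r\in\Z_{<0}$ for $r<k$.
\end{itemize}

\begin{lemma}\label{lem:mono}
Let $(\nu,h)$ be a joint eigenvalue of $((N_r),C)$ on $\Omega$. Then $\nu$ lies in a chamber or on a wall. If $h\ne0$, then $\nu$ lies in the chamber $0$.
\end{lemma}
\begin{proof}
Let $w\in\Omega_{j,\Delta}$ be an eigenvector. Smoothness gives the required values of $\nu_r$ at both ends. Suppose that $r<r'$, $\nu_r\notin\Z_{<0}$ and $\nu_{r'}\notin\Z_{\ge0}$. By (W1), for all $n$,
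\[
0\ne(f_re_{r'})^nw\in\Omega_{j,\Delta-n(r'-r)} .
\]
This contradicts Lemma \ref{lem:bound}. The first claim follows by considering the least $k$ with $\nu_k\notin\Z_{<0}$. If $h\neq0$, then $e_0$ and $f_0$ are bijective on the $h$--eigenspace of $C$. The same argument then applies with $r=0$ or $r'=0$.
\end{proof}

\subsection{The block decomposition}
We define two algebras by quivers with relations:
\[
\Gamma:\ \ \cdots\underset b{\overset a\rightleftarrows}\bullet\underset b{\overset a\rightleftarrows}\bullet\underset b{\overset a\rightleftarrows}\cdots,\quad a^2=b^2=0;
\qquad
\Lambda:\ \ \cdots\underset v{\overset u\rightleftarrows}\bullet\underset v{\overset u\rightleftarrows}\bullet\underset v{\overset u\rightleftarrows}\cdots,\quad uv=vu .
\]
Arrows are composed as operators. We regard $\C[t]$ as the path algebra of one loop.

\begin{theorem}\label{thm:blocks}
The modules of types {\rm(H), (D), (R)} are pairwise non-isomorphic, and they are all the irreducible objects of $\cC$. The blocks of $\cC^{fin}$ are as follows, with the unquantified parameters fixed. Each block is equivalent to the category of finite-dimensional nilpotent representations of the indicated algebra.
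\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c}
I(0)&\text{irreducible objects}&\text{algebra}\\\hline
i\notin\Z&\cH^i_{s,\theta}\quad(s\in\Sigma)&\Gamma\\
i\in\Z&\cH^i_{s,\theta+n}\quad(s,n\in\Z)&\Gamma\otimes\Lambda\\
i\notin\Z&\cD^i_{s,\theta,[j]}&\C[t]\\
i\in\Z&\cD^i_{s,\theta+n,[j]}\quad(n\in\Z)&\C[t]\otimes\Lambda\\
i\in\Z&\cR^i_{h,[j]}&\C[t]
\end{array}
\]
More generally, there is an exact, fully faithful functor $Z$ from $\cC$ to representations of the direct sum of these algebras, and it induces bijections on subobjects.
\end{theorem}

\begin{proof}
The operators $e_r,f_r$ preserve the eigenvalue $h$ of $C$, and they change $\nu$ and the eigenvalue of $\Theta$ by integers. So we may assume that $h$ is fixed, and that $\nu$ and $\theta$ are fixed modulo integers. If $i\notin\Z$, we may fix $\theta$ itself. Let $\Omega_{\nu,\theta}$ be the joint generalized eigenspaces. By \eqref{eq:Theta} and \eqref{eq:L0}, each lies in a single $\Omega_{j,\Delta}$ and is therefore finite-dimensional. Let $n_r$ be the nilpotent part of $N_r$. It commutes with $\mathfrak a_i$.

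\smallskip
\emph{Chambers, with $h=0$.} Put $Z_{s,\theta}=\Omega_{\nu^s,\theta}$. For $\bar r=s+\hf$ define
\[
a=e_r:Z_{s,\theta}\to Z_{s+1,\theta},\qquad b=\hat f_r:Z_{s+1,\theta}\to Z_{s,\theta}.
\]
If $i\in\Z$, put $u=e_0$ and $v=f_0$. These commute with each other and with $a,b$.

Let $r\in\mathsf K$. By Lemma \ref{lem:mono}, $e_r$ kills $Z_{s,\theta}$ if $\bar r>s+\hf$, and $\hat f_r$ kills it if $\bar r<s-\hf$. The $e_r$ commute among themselves, as do the $\hat f_r$, so $a^2=b^2=0$. Moreover, on $Z_{s,\theta}$,
\begin{equation}\label{eq:n}
n_r=ba\ \ (\bar r=s+\hf),\qquad n_r=ab\ \ (\bar r=s-\hf),\qquad n_r=0\ \ \text{otherwise}.
\end{equation}
We obtain a representation $Z(M)$ in which $ab$, $ba$ and $uv$ are nilpotent at every vertex.

For $\nu$ in the chamber $s$, the operator $\prod_r\hat f_r^{\,\nu_r-\nu^s_r}$ identifies $Z_{s,\theta}$ with $\Omega_{\nu,\theta}$, by (W1). Under these identifications the generators with $r\in\mathsf K$ act on $\Omega_{\nu,\theta}$ by
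\begin{equation}\label{eq:rec}
e_r=\begin{cases}\nu_r+n_r&\nu_r\ne0,\\ a&\nu_r=0,\ \bar r=s+\hf,\\0&\text{otherwise,}\end{cases}
\qquad
\hat f_r=\begin{cases}\mathrm{id}&\nu_r\ne-1,\\ b&\nu_r=-1,\ \bar r=s-\hf,\\0&\text{otherwise.}\end{cases}
\end{equation}
Also $e_0=u$, $f_0=v$, and the semisimple operator $J$ equals $\theta+s-\sum_r(\nu_r-\nu_r^s)$.

Conversely, take any representation in which $ab,ba,uv$ are nilpotent at every vertex, and use these formulas as definitions. By \eqref{eq:n} they give $\hat f_re_r=\nu_r+n_r$ and $e_r\hat f_r=\nu_r+1+n_r$. The relations $a^2=b^2=0$ imply that the $n_r$ commute with each other and with $a,b$. They also imply that any composite of two arrows with different indices $r$ is zero. Hence generators with different indices commute, and we get an $\mathfrak a_i$--module. It is smooth by the last cases of \eqref{eq:rec}. The two constructions are mutually inverse and functorial.

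\smallskip
\emph{The wall $k$.} Here $h=0$. Fix a base weight on the wall, with entries $0$ and $-1$ away from $k$. Let $Z_\theta$ be the corresponding spaces, and put $t=n_k$, $u=e_0$, $v=f_0$. By Lemma \ref{lem:mono}, no generator moves $\nu_r$ between $0$ and $-1$ for $r\ne k$. So $n_r=0$ for $r\neq k$, and the previous argument applies with $a=b=0$.

\smallskip
\emph{The case $h\ne0$.} Only the chamber $0$ occurs, so $\Omega$ is recovered from its corner by \eqref{eq:rec} with $a=b=n_r=0$. The bijection $e_0$ identifies the spaces $Z_{0,\theta+n}$, $n\in\Z$. What remains is one vector space with the nilpotent operator $t=C-h$.

\smallskip
Together with Proposition \ref{prop:Z}, this proves the assertions on $Z$. Now let $M$ be irreducible. The oriented cycles at a vertex of $Z(M)$ act as products of the commuting nilpotent operators $ab,ba,uv,t$. Choose a nonzero vector at some vertex which is killed by all of them. Its images under paths of positive length span a subrepresentation which vanishes at that vertex, and is therefore zero. So $Z(M)$ is one-dimensional.

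The one-dimensional nilpotent representations correspond exactly to the modules (H), (D), (R). These lie in $\cC$, so every finite-dimensional nilpotent representation comes from $\cC^{fin}$. Since the quivers are connected, the listed subcategories are blocks.
\end{proof}

From \eqref{eq:L0} and \eqref{eq:Theta} we also obtain
\begin{equation}\label{eq:nil}
L(0)_{nil}=\sum_{r\in\mathsf K}r\,n_r+C_{nil},\qquad \Theta_{nil}=\sum_{r\in\mathsf K}n_r .
\end{equation}

\begin{remark}
A finite-dimensional nilpotent representation of $\Gamma$ factors through a finite-dimensional string algebra. So for $i\notin\Z$ the indecomposable modules are given by Jordan blocks, strings and bands \cite{BR}.
\end{remark}

\section{Realization of relaxed blocks via inverse QHR}

We call a block \emph{relaxed} if its irreducible objects are dense. In this section we show that inverse reduction produces every object of such a block. The idea that inverse reduction amounts to inverting the field $E$ is familiar (cf.\ \cite{A,BN}). Related functors are studied in \cite{ADS,FFR}.

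\begin{theorem}\label{thm:iqhr}
Let $\mathcal B$ be a relaxed block with parameters $i,k,[j]$. Put
\[
x=k+1,\qquad \ell=x-i,\qquad \lambda=j-\hf(x+\ell).
\]
The action of $V$ on any $M\in\mathcal B$ extends uniquely to $L^{HVir}\otimes\Pi$, and
\[
M\cong W\otimes\Pi_\ell(\lambda)
\]
for an $L^{HVir}$--module $W$ of finite length with $I_{HVir}(0)=x$. The functor $M\mapsto W$ is exact and fully faithful. Its image is closed under subquotients, and under extensions on which $I_{HVir}(0)$ is semisimple.
\end{theorem}

\begin{proof}
Put $\mathcal A=L^{HVir}\otimes\Pi$. By \eqref{eq:emb} and the identity $c=(\ee^{-c})_{-1}\partial\ee^c$, this vertex algebra is generated by $V$ and $\ee^{-c}$.

We first invert $E(z)$ on $M$. The operator $e_k$ is bijective on each composition factor, hence on $M$. Write
\[
e(z)=z^{-\ell}e_k\,(1+\eta(z)),\qquad \eta(z)=\sum_{m\ne0}\eta_mz^{-m},\qquad\eta_m=e_{k+m}e_k^{-1}.
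\]
The $\eta_m$ commute, preserve $J(0)$, and lower $L(0)$ by $m$. By Lemma \ref{lem:bound}, a given vector is killed by every monomial in the $\eta_m$ whose positive indices have a sufficiently large sum. So every power series in $\eta(z)$ is a well-defined field. Hence $E(z)$ has an inverse field $E^{-1}(z)$ which commutes with $E$, $I$ and itself. An inverse commuting with $E$ and $I$ is unique, so there is at most one extension to $\mathcal A$.

Let $A=F$ or $J$. By the Jacobi identity, $[A(m),E^{-1}(z)]$ commutes with $E$ and $I$, and hence with $E^{-1}$. Applying $\operatorname{ad}A(m)$ to $E(z)E^{-1}(z)=1$ gives
\begin{equation}\label{eq:inv}
[J(m),E^{-1}(z)]=-z^mE^{-1}(z),\qquad [F(m),E^{-1}(z)]=\big(z^mI(z)-mz^{m-1}\big)E^{-2}(z).
\end{equation}
So $E^{\pm1},F,I,J$ are mutually local fields on $M\oplus\mathcal A$, where $E^{-1}$ acts on $\mathcal A$ as $\ee^{-c}$. By \cite{Li}, they generate a vertex algebra $B$ which acts on $M$. Restriction to $\mathcal A$ gives a surjection $B\to\mathcal A$. We claim that it is injective.

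Let $B_0$ be the commutative subalgebra generated by $E^{\pm1}$ and $I$. By \eqref{eq:inv}, it is stable under the non-negative modes of $F$ and $J$. By the PBW theorem, $B$ is therefore spanned by ordered monomials in
\[
F(-n),\quad J(-n),\quad I(-n),\quad E(-n-1)\qquad(n\ge1)
\]
applied to the vectors $E^m$, $m\in\Z$. Fix the $J(0)$--weight and grade by $L(0)-J(0)$. These monomials then have generating function $(1-q)\prod_{n\ge1}(1-q^n)^{-4}$. This is also the graded dimension of the $J(0)$--eigenspace $L^{HVir}\otimes M_{c,d}(1)\ee^{mc}$ of $\mathcal A$. The images of the monomials span $\mathcal A$, so they form a basis. Thus $B\cong\mathcal A$, and $M$ is an $\mathcal A$--module.

On $M$ we have
\[
c(z)=E^{-1}(z)E'(z)=-\ell/z+\partial_z\log(1+\eta(z))+\big(I(z)-i/z\big).
\]
Hence $c(0)=-\ell$, $I_{HVir}(0)=x$, and $d(0)=2J(0)-x$ is semisimple. By Lemma \ref{lem:bound} and (W3), $M=M_{c,d}(1)\otimes\Omega'$ for a vacuum space $\Omega'$. As usual for $\Pi$--modules (cf.\ \cite{BDT}), removing the Heisenberg exponentials and $z^{c(0)}$ from $Y(\ee^c,z)$ leaves an invertible operator on $\Omega'$. It commutes with $L^{HVir}$ and raises $J(0)$ by one. Therefore $M\cong W\otimes\Pi_\ell(\lambda)$, where $W$ is the $j$--eigenspace of $J(0)$ in $\Omega'$.

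Homomorphisms in $\mathcal B$ commute with $e_k^{-1}$, and so with $\mathcal A$. In particular, $V$--submodules of $M$ are $\mathcal A$--submodules, and they correspond to the submodules of $W$. Finally, let $W$ be an extension of two objects of the image, with $I_{HVir}(0)$ semisimple. Then $W\otimes\Pi_\ell(\lambda)$ lies in $\mathcal B$, and by uniqueness the functor sends it to $W$.
\end{proof}

\section{Logarithmic and projective modules}

\subsection{Logarithmic modules of arbitrary rank}
For $\widehat{\mathcal L}_{0,\lambda}$, the absence of a projective cover in $\cC^{fin}$ was observed in \cite[Remark 8.8]{AB}. It holds in general.

\begin{proposition}\label{prop:rank}
Let $M\in\cC$ be irreducible and $n\ge1$. There is a uniserial module $M_n\in\cC^{fin}$ of rank $n$ whose socle and irreducible quotient are $M$. No projective object of $\cC^{fin}$ or of $\cC$ maps onto $M$.
\end{proposition}
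\begin{proof}
If $M$ is dense, take the representation $\C[t]/(t^n)$, supported at one vertex. If $M=\cH^i_{s,\theta}$, take the representation with basis $\xi,a\xi,ba\xi,\dots,(ba)^{n-1}\xi$, where $\xi\in Z_{s,\theta}$. In both cases the rank is $n$ by \eqref{eq:nil}, and $M$ has multiplicity $n$.

A surjection from a projective object onto $M$ lifts to a surjection onto each $M_n$. This is impossible when weight spaces are finite-dimensional.
\end{proof}

\subsection{The modules of Adamovi\'c and Babichenko}
We recall the construction of \cite[Section 8]{AB}, which uses the method of \cite{AM}. It takes place in a free field realization with a lattice $\Z\alpha+\Z\beta$, where $\langle\alpha,\alpha\rangle=-\langle\beta,\beta\rangle=1$ and $\langle\alpha,\beta\rangle=0$. There
\[
E=\ee^{\alpha+\beta},\qquad F=\partial a^-+I(-1)a^-,\qquad a^-=-\alpha(-1)\ee^{-\alpha-\beta}.
\]
The current $I$ is orthogonal to $\alpha$ and $\beta$, and $J$ is orthogonal to $\alpha$.

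The screening vector $\ee^\alpha$ belongs to a square-zero extension $\mathcal V$ of $L^{HVir}\otimes\Pi$. A $\mathcal V$--module $U$ is deformed to a $V$--module $\widetilde U$ by
\[
\widetilde Y(w,z)=Y\Big(z^{\ee^\alpha_0}\exp\Big(\sum_{n\ge1}\frac{\ee^\alpha_n}{-n}(-z)^{-n}\Big)w,z\Big).
\]
In \cite{AB} one has $U=U_1\oplus U_2$, and $\widetilde U$ is an extension of $U_1$ by $U_2$. We use two families from that paper.
\begin{itemize}
\item[(P1)] Let $\ell\in\Z$, $x\in\Z\setminus\{1,2\}$ and $\lambda=y/(x-1)$. Take
\[
U_1=L^{HVir}[x,y]\otimes\Pi_\ell(\lambda),\qquad U_2=L^{HVir}[x-1,\tfrac{x-2}{x-1}y]\otimes\Pi_{\ell-1}(\lambda).
\]
Each has two composition factors, of type (H) and in adjacent chambers. The module $\cP_\ell[x,y]=\widetilde U$ has rank two \cite[Theorems 7.5 and 8.4]{AB}.
\item[(P2)] Take $U_1=L^{HVir}[1,0]\otimes\Pi_1(\lambda)$ and $U_2=L^{HVir}[0,-\lambda]\otimes\Pi_0(\lambda)$. The module $U_1$ is generated by its top component. There $L(0)=F(0)=0$, $E(0)$ is bijective, and $J(0)$ has simple spectrum $\lambda+\Z$. The composition factors of $U_2$ are $\cH^0_{0,\lambda}$ and $\cH^0_{-1,\lambda}$. The module $\cP_1(\lambda)\subset\widetilde U$ is generated by the top vector $\xi\in U_1$ of $J(0)$--weight $\lambda$, and $\widetilde L(0)_{nil}\,\xi\ne0$ \cite[Section 7 and Proposition 8.7]{AB}.
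\end{itemize}

\begin{lemma}\label{lem:deform}
In both cases the deformation does not change $I(z)$, $J(z)$ or the $e_r$. It replaces $f_r$ by $f_r+r\phi_r$, where the operators $\phi_r$ satisfy $\sum_{r\in\Z}\phi_re_r=0$.
\end{lemma}
\begin{proof}
The modes $\ee^\alpha_n$, $n\ge0$, kill $E$, $I$ and $J$. A lattice computation gives $Y(\ee^\alpha,z)a^-=z^{-2}\tau+O(1)$ with $\tau=\pm\ee^{-\beta}$. Hence the only nonzero vectors $\ee^\alpha_nF$, $n\ge0$, are
\[
\ee^\alpha_1F=\partial\tau+I(-1)\tau,\qquad \ee^\alpha_2F=2\tau .
\]
Therefore $\widetilde F(z)=F(z)+(\partial_z+I(z))\big(z^{-1}Y(\tau,z)\big)$.

Define $\phi(z)=z^{-1}Y(\tau,z)X(z)=\sum_r\phi_rz^{r-i}$. Then $\tilde f(z)=f(z)+(\partial_z+i/z)\phi(z)$, which says that $\tilde f_r=f_r+r\phi_r$.

Since $\langle\alpha+\beta,-\beta\rangle=1$, we have $E(n)\tau=0$ for $n\ge-1$. So $Y(\tau,z)$ commutes with $E(w)$, as it does with $I(w)$, and
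\[
\phi(z)e(z)=z^{-1}Y(E(-1)\tau,z)=0 .
\]
Taking the residue gives the last assertion.
\end{proof}

\subsection{Projective covers: finite length case}

\begin{definition}
Let $\cC_1$ be the full subcategory of $\cC$ on which $\Theta$ and $C$ are semisimple and, in the components with $i\in\Z$, the operators $e_0,f_0$ vanish on $\operatorname{Ker}C$. Put $\cC_1^{fin}=\cC_1\cap\cC^{fin}$.
\end{definition}

Both categories contain all irreducible objects of $\cC$. They are closed under subquotients, finite direct sums and spectral flow.

\begin{theorem}\label{thm:proj}
The following statements hold in $\cC_1^{fin}$ and in $\cC_1$.
\begin{enumerate}
\item The dense irreducible modules are projective and injective.
\item Every $\cH^i_{s,\theta}$, $i\in\C$, has a projective cover $\cP^i_{s,\theta}$, which is also its injective hull. It has rank two and the Loewy diagram
\begin{center}
\begin{tikzpicture}
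\node (t) at (0,1.1) {$\cH^i_{s,\theta}$};
\node (l) at (-1.9,0) {$\cH^i_{s-1,\theta}$};
\node (r) at (1.9,0) {$\cH^i_{s+1,\theta}$};
\node (b) at (0,-1.1) {$\cH^i_{s,\theta}$};
\draw[->] (t)--(l);\draw[->] (t)--(r);\draw[->] (l)--(b);\draw[->] (r)--(b);
\end{tikzpicture}
\end{center}
These are the only indecomposable objects on which $L(0)$ is not semisimple.
\item For $\ell\in\Z$, $x\in\Z\setminus\{1,2\}$ and $y\in\C$, the module $\cP_\ell[x,y]$ is the projective cover and the injective hull of its socle.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:nil}, the conditions defining $\cC_1$ are $t=u=v=0$ and $ab+ba=0$. This proves (1).

For (2) we work with the zigzag algebra $\Gamma/(ab+ba)$, in which all paths of length three vanish. Its projective representation at the vertex $s$ has basis $\xi$, $a\xi$, $b\xi$, $ba\xi=-ab\xi$. This is also the injective representation at $s$.

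Let $r_\pm\in\mathsf K$ satisfy $\bar r_\pm=s\pm\hf$. Then $L(0)_{nil}=(r_+-r_-)\,ba$ on $Z_{s,\theta}$, so $\cP^i_{s,\theta}$ has rank two. If $L(0)_{nil}\ne0$ on an object of $\cC_1$, then $ba\xi\ne0$ for some $\xi\in Z_{s,\theta}$. The vector $\xi$ generates a copy of $\cP^i_{s,\theta}$, which splits off by injectivity.

For (3), note that $Z(U_1)$ and $Z(U_2)$ in (P1) each consist of two lines in different chambers. So $e_0=f_0=0$ on $U_1\oplus U_2$, and $\Theta$ is semisimple there. By Lemma \ref{lem:deform}, $\tilde e_0=\tilde f_0=0$ and
\[
\widetilde\Theta-\Theta=\sum_{r\ne0}\phi_re_r=-\phi_0e_0=0 .
\]
Hence $\cP_\ell[x,y]\in\cC_1^{fin}$. It has length four and rank two, so by (2) it is one of the $\cP^i_{s,\theta}$.
\end{proof}

\subsection{Projective covers of infinite length}
Let $\cC_2\subset\cC[0]$ consist of the modules $M$ for which $Z(M)$ is supported on the chambers $0$ and $-1$ of the quivers $\Gamma\otimes\Lambda$ and satisfies $v=ub=ba=0$. This category is closed under subquotients and finite direct sums.

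\begin{proposition}\label{prop:inf}
The module $\cP_1(\lambda)$ is the projective cover of $\widehat{\mathcal L}_{0,\lambda}$ in $\cC_2$. It is not projective in any subcategory which is closed under subquotients and contains $\cP^0_{1,\lambda}$.
\end{proposition}
\begin{proof}
By (P2) and Lemma \ref{lem:deform}, $Z(\widetilde U)$ has dimension two at $(0,\lambda)$. It has dimension one at $(-1,\lambda)$ and at $(0,\lambda+n)$, $n\neq0$, and it vanishes elsewhere. Moreover $v=0$. It follows that $\widetilde U\in\cC_2$.

By \eqref{eq:L0}, vectors of $J(0)$--weight $\lambda$ in $\cH^0_{-1,\lambda}$ have conformal weight at least one. Hence $\xi\in Z_{0,\lambda}$, and \eqref{eq:nil} gives $ab\xi=-\widetilde L(0)_{nil}\,\xi\ne0$. So $Z(\cP_1(\lambda))$ has basis
\[
\xi,\quad b\xi,\quad ab\xi,\quad u^n\xi\ \ (n\ge1).
\]
These are all the paths from $(0,\lambda)$ which survive the relations of $\cC_2$. Thus $\cP_1(\lambda)$ represents the exact functor $M\mapsto Z(M)_{0,\lambda}$. It has a unique maximal submodule, which contains every proper submodule, so it is a projective cover.

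The module $\cP^0_{1,\lambda}$ has a non-split submodule of length two with socle $\cH^0_{1,\lambda}$ and quotient $\cH^0_{0,\lambda}$. Since $\cP_1(\lambda)$ does not map onto it, the last claim follows.
\end{proof}

Note that $\cP^0_{1,\lambda}\cong\cP_3[3,y]$ for a suitable $y$. So the two families of \cite{AB} cannot be projective in one such subcategory.

\section{Fusion rules}

Let $M'$ denote the contragredient module. For irreducible $M_1,M_2,M_3\in\cC$, let $\cN(M_1,M_2,M_3)$ be the dimension of the space of intertwining operators of type $\binom{M_3'}{M_1\ M_2}$. We call an irreducible module \emph{degenerate} if $i\in\Z$ and it has type (H) or (D).

Let $i_a,s_a,\theta_a,[j_a]$ be the parameters of $M_a$. Let $p$ be the number of dense modules and $q$ the number of degenerate modules among the three. Put
\[
S=s_1+s_2+s_3,\qquad \vartheta=\theta_1+\theta_2+\theta_3,
\]
where $\vartheta$ is used only if type (R) does not occur.

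\begin{theorem}\label{thm:fusion}
We have $\cN(M_1,M_2,M_3)=0$ unless $\sum i_a=0$ and $\sum[j_a]=0$. Under these two conditions, the nonzero values are exactly the following.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c}
\text{modules}&\text{condition}&\cN\\\hline
q=0&p=0,\quad S=\pm\hf,\quad\mp\vartheta\in\hf+\Z_{\ge0}&1\\
&p\ge1,\quad S=\pm\hf(p-1)&1\\
&p=3,\quad S=0&2\\\hline
q\ge1,\ \text{none of type {\rm(R)}}&p\in\{0,2\},\quad S=0,\quad\vartheta=0&1\\
&p=3,\quad S=\pm\hf,\quad\vartheta=0&1\\\hline
q=1,\ \text{two of type {\rm(R)}}&\text{equal values of }h,\quad S\in\{0,\pm\hf\}&1
\end{array}
\]
\end{theorem}

Taking $M_1=V=\cH^0_{0,0}$ shows that $M\mapsto M'$ negates $i,s,\theta,[j]$ and preserves $h$. Conjugation has the same effect on the parameters, since it exchanges $e_r$ with $f_{-r}$. We use conjugation in the proof to reduce the number of cases.

\subsection{Invariant forms}
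Place irreducible modules $M_a$ at finitely many distinct points $z_a\in\mathbb P^1$, with coordinates $t_a=z-z_a$, or $t_a=1/z$ at infinity. Let $\cO$ be the ring of rational functions regular away from these points. The Lie algebra $\h\otimes\cO$ acts on $\bigotimes M_a$ through Laurent expansions. A linear form which vanishes on the image of this action is called \emph{invariant}.

For the points $(1,0,\infty)$, the map $\mathcal Y\mapsto\langle w_3,\mathcal Y(w_1,1)w_2\rangle$ identifies intertwining operators with invariant forms. This is the correspondence with $P(1)$--intertwining maps \cite[Proposition 4.8]{HLZ}, together with the standard fact that the Jacobi identity need only be imposed for generators (cf.\ \cite[Section 9.3]{FBZ}). Lower truncation follows from Lemma \ref{lem:bound}, because invariant forms conserve the $J(0)$--weight.

Invariance under $I\otimes1$ and $J\otimes 1$ forces $\sum i_a=0$ and $\sum[j_a]=0$. We assume this from now on. Put $\varpi=\prod_{z_a\ne\infty}(z-z_a)^{i_a}$, and choose a branch of $\varpi$ at each $z_a$.

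Let $\varphi\in\varpi\cO$ and $\psi\in\varpi^{-1}\cO$ have expansions $\sum_r\varphi_{a,r}t_a^r$ and $\sum_r\psi_{a,r}t_a^{-r}$ at $z_a$. On $\Omega=\bigotimes\Omega(M_a)$ define
\[
e[\varphi]=\sum_{a,r}\varphi_{a,r}e_r^{(a)},\qquad f[\psi]=\sum_{a,r}\psi_{a,r}f_r^{(a)},\qquad J=\sum_aJ^{(a)}.
\]
We have $[e[\varphi],f[\psi]]=\sum_a\Res_{z_a}\psi\,d\varphi=0$. Let $\overline\Omega$ be the quotient of $\Omega$ by the images of all $e[\varphi]$ and $f[\psi]$. It is graded by $J$.

\begin{lemma}\label{lem:coinv}
The space of invariant forms is isomorphic to the dual of the weight zero space $\overline\Omega_0$.
\end{lemma}
\begin{proof}
Let $\mathfrak t=(\C I+\C J)\otimes\cO$. By partial fractions and the PBW theorem, $\Omega$ generates $\bigotimes M_a$ over $\mathfrak t$, and restriction identifies $\mathfrak t$--invariant forms $\Phi$ with forms on $\Omega/J\Omega$. The algebra $\mathfrak t$ normalizes $E\otimes\cO$ and $F\otimes\cO$. So $\Phi$ is invariant if and only if it vanishes on $(E\otimes\cO)\Omega$ and $(F\otimes\cO)\Omega$.

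Write $\varpi=\kappa_at_a^{i_a}\varpi_a(t_a)$ with $\varpi_a(0)=1$. Let $w$ be killed by all positive modes of $I$. For $m>0$, invariance under $I\otimes t_a^{-m}$ and the residue theorem give
\[
\Phi(I^{(a)}(-m)w)=\Res_{z_a}\big(t_a^{-m}\,d\log\varpi\big)\,\Phi(w).
\]
Iterating, we get $\Phi(X^{(a)}(t_a)^{\pm1}w)=\varpi_a(t_a)^{\pm1}\Phi(w)$. Hence, for $w\in\Omega$ and $g\in\cO$,
\[
\Phi((E\otimes g)w)=\sum_{a,r}\kappa_a^{-1}(g\varpi)_{a,r}\Phi(e^{(a)}_rw),\qquad
\Phi((F\otimes g)w)=\sum_{a,r}\kappa_a(g\varpi^{-1})_{a,r}\Phi(f^{(a)}_rw).
\]
Conjugating by $\prod_a\kappa_a^{J^{(a)}}$ removes the constants $\kappa_a$.
\end{proof}

\subsection{Reduction to the inducing modules}
For $m\in i_a+\Z$ put
\[
B_a(m)=\begin{cases}\C+t_a^{m+1}\C[[t_a]]&\text{if $M_a$ is degenerate and }m\ge0,\\ t_a^m\C[[t_a]]&\text{otherwise.}\end{cases}
\]
Let $p_a,q_a\in\{0,1\}$ indicate whether $M_a$ is dense and whether it is degenerate. Put
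\[
m_a=s_a+\hf(1-p_a-q_a).
\]
Then $t_a^r\in B_a(m_a)$ exactly when $e_r\in\mathfrak b_{s_a}$.

If $M_a$ is dense, let $\lc_a$ be the coefficient of $t_a^{k_a}$. Its kernel in $B_a(m_a)$ is $B_a(m_a+1)$. Let $E_a,F_a$ denote the bijections $e_{k_a},f_{k_a}$ of the inducing module $T_a$. If $\varphi$ lies in every $B_a(m_a)$, then $e[\varphi]$ acts on $T=\bigotimes T_a$ as $\sum\lc_a(\varphi)E_a$, summed over the dense modules.

\begin{lemma}\label{lem:vanish}
Let $\varphi\in\varpi\cO$ lie in every $B_a(m_a)$. Suppose that exactly one $\lc_a(\varphi)$ is nonzero, or that none is and $\varphi$ is not constant. Then $\overline\Omega=0$.
\end{lemma}
\begin{proof}
The operator $e[\varphi]-\sum\lc_a(\varphi)e^{(a)}_{k_a}$ kills $T$ and has scalar commutators with the creation operators. So it is locally nilpotent. In the first case $e[\varphi]$ is the sum of a bijection and a commuting locally nilpotent operator, hence bijective. In the second case $[e[\varphi],f_r^{(a)}]=r\varphi_{a,r}\ne0$ for some $a,r$. Then $e[\varphi]$ is surjective by (W2).
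\end{proof}

For the rest of this section there are three points. The expansion map
\[
\pi^+:\varpi\cO\longrightarrow\bigoplus_at_a^{i_a}\C((t_a))/B_a(m_a)
\]
has index $1-\sum m_a$. This follows from the Riemann--Roch theorem, since $B_a(m)$ and $t_a^m\C[[t_a]]$ both contain $t_a^{m+1}\C[[t_a]]$ with codimension one.

Let $G^+=\operatorname{Ker}\pi^+$. If $q=3$, we take $G^+$ modulo the constants, which act by zero. Define $\pi^-$ and $G^-$ in the same way for the operators $f[\psi]$. Then
\[
\chi^\pm:=\dim G^\pm-\dim\operatorname{Coker}\pi^\pm=\hf(p+q-1)-\delta_{q,3}\mp S .
\]
Recall that $\Omega$ is induced from $T$. If both $\pi^\pm$ are surjective, the PBW theorem therefore gives
\begin{equation}\label{eq:top}
\overline\Omega=T/(G^+T+G^-T).
\end{equation}

\begin{lemma}\label{lem:general}
Assume that $q=0$ or that no $M_a$ has type {\rm(R)}.
\begin{enumerate}
\item If $\chi^+\le0$, then $G^+=0$.
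\item If $0\le\chi^+\le p$, then $\pi^+$ is surjective, and any $\chi^+$ of the functionals $\lc_a$ form a basis of $(G^+)^*$.
\item If $\chi^+\ge\max(p,1)$, then $\overline\Omega=0$.
\end{enumerate}
The same statements hold for $\chi^-$.
\end{lemma}
\begin{proof}
The assumption and $\sum i_a=0$ exclude $q=2$. Let $\varphi\in\varpi\cO$ be nonzero, and non-constant if $q=3$. We claim that
\begin{equation}\label{eq:claim}
\varphi\in B_a(\mu_a)\ \text{ for all }a\quad\Longrightarrow\quad\textstyle\sum\mu_a\le-\delta_{q,3}.
\end{equation}
The orders of $\varphi$ on $\mathbb P^1$ add up to $0$. Those of $d\varphi$ add up to $-2$ when $d\varphi\ne0$. We distinguish four cases.
\begin{itemize}
\item Let $q=0$, or let $q=1$ with $\mu_a<0$ at the degenerate point. Then $\varphi$ has order at least $\mu_a$ at every $z_a$, so $\sum\mu_a\le0$.
\item Let $q=1$ with $\mu_a\ge0$ at the degenerate point. The other two $i_b$ are not integers, so $d\varphi\ne0$. Its order is at least $\mu_a$ at $z_a$ and at least $\mu_b-1$ at the other two points. Again $\sum\mu_a\le0$.
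\item Let $q=3$ with at most one $\mu_a$ negative. The orders of $d\varphi$ give $\sum\mu_a-1\le-2$.
\item Let $q=3$ with at least two $\mu_a$ negative. If all are negative, there is nothing to prove. If $\mu_a\ge0$, the orders of $\varphi-\varphi(z_a)$ give $\sum\mu_a+1\le0$.
\end{itemize}
This proves \eqref{eq:claim}.

We have $\sum m_a=1-\delta_{q,3}-\chi^+$, so (1) follows by taking $\mu_a=m_a$. For (2), raise $m_a$ by one at $\chi^+$ chosen dense points. By \eqref{eq:claim}, the corresponding $\lc_a$ have no common kernel on $G^+$. Since $\dim G^+\ge\chi^+$, (2) follows.

For (3), choose a nonzero $\varphi\in G^+$ with at most one nonzero $\lc_a(\varphi)$. A constant gives a nonzero element of $G^+$ only if all $M_a$ have type (R), and then all three $\lc_a$ are nonzero on it. So $\varphi$ is not constant, and Lemma \ref{lem:vanish} applies. The statements for $\chi^-$ follow by conjugation.
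\end{proof}

We record one consequence. Suppose that $p\ge1$ and $\chi^+=p-1$. By (2), $G^+$ is a hyperplane in $\C^p$, and its annihilator is spanned by a vector $(\gamma_a)$ with no zero entry. The module $T$ is free of rank one over the Laurent polynomials in the $E_a$. Hence:
\begin{itemize}
\item[$(*)$] $\overline T=T/G^+T$ has one-dimensional weight spaces $\overline T_n$, $n\in\Z$, and all $E_a/\gamma_a$ induce the same bijection $\overline E$ of $\overline T$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:fusion}}
By Lemma \ref{lem:coinv}, $\cN=\dim\overline\Omega_0$.

\medskip
\emph{Case 1: $q=0$.} Here $\chi^\pm=\hf(p-1)\mp S$.

Let $p=0$. By Lemma \ref{lem:general}(3) we need $\chi^\pm\le0$, so $S=\pm\hf$. By conjugation take $S=\hf$. Then $\pi^-$ is bijective, and $\pi^+$ is injective with one-dimensional cokernel. The PBW theorem gives $\overline\Omega=\C[\mathsf y]\otimes T$, where $\mathsf y$ has $J$--weight one. The weights of $\overline\Omega$ are $\vartheta+\hf+n$, $n\ge0$, each with multiplicity one. This is the first row.

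Let $p\ge1$. By Lemma \ref{lem:general}(3) we need $0\le\chi^\pm\le p-1$, and then \eqref{eq:top} holds. If one of $\chi^\pm$ is zero, then $(*)$ or its conjugate gives $\cN=1$.

It remains to treat $p=3$ and $S=0$. Now $G^+$ is spanned by a function $\varphi$ of order exactly $k_a$ at each $z_a$, and $G^-$ is spanned by $1/\varphi$. After rescaling, they act as $\sum E_a$ and $\sum F_a$. So $\overline\Omega_0$ is the space of $\h$--coinvariants of $T_1\otimes T_2\otimes T_3$, where $I$ acts on $T_a$ by $k_a$.

The $\h$--module $T_3$ is generated by one vector, subject only to relations $I=k_3$, $J=j$ and $FE=\gamma$. Hence $\overline\Omega_0$ is the cokernel of
\[
(E_1+E_2)(F_1+F_2)-\gamma
\]
on the weight $-j$ space of $T_1\otimes T_2$. This space has a basis indexed by $\Z$ in which the operator is tridiagonal. The off-diagonal entries come from $E_1F_2$ and $E_2F_1$, and all are nonzero. The dual of the cokernel is the solution space of a non-degenerate three-term recurrence, so $\cN=2$.

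\medskip
\emph{Case 2: $q\ge1$ and no module has type {\rm(R)}.} Here $\chi^\pm=\hf p\mp S$.

If $p=0$, we need $\chi^\pm=0$. Then $\overline\Omega=T$ is a line of weight $\vartheta$. If $p=1$, one of $\chi^\pm$ is positive, so $\cN=0$.

If $p\ge2$, we need $1\le\chi^\pm\le p-1$. By conjugation take $\chi^+=p-1$ and $\chi^-=1$. Then $G^-$ is spanned by an element acting as $\overline F=\sum\beta_aF_a$, with all $\beta_a\ne0$. It commutes with $G^+$, and $[E_a,F_a]=k_a\ne0$. So in $(*)$ we may take $\gamma_a=\beta_ak_a$. By \eqref{eq:D}, on $\overline T$ we have
\[
\overline E\,\overline F=\sum_aE_aF_a/k_a=\vartheta+S+\hf p-J=\vartheta+1-J .
\]
Now $\overline\Omega_0$ is the cokernel of $\overline F:\overline T_1\to\overline T_0$. It is one-dimensional if $\vartheta=0$, and zero otherwise.

\medskip
\emph{Case 3: $q\ge1$ and some module has type {\rm(R)}.} If exactly one module has type (R), Lemma \ref{lem:vanish} applies to $\varphi=1$. So suppose that $M_1,M_2$ have type (R), with parameters $h_1,h_2$, and that $M_3$ is degenerate. By conjugation take $S=s_3\le0$.

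Let $\varphi$ be a rational function of degree one with its zero at $z_2$ and its pole at $z_3$. If $S\le-1$, then $\varphi\in G^+$ and only $\lc_1(\varphi)$ is nonzero. So $\cN=0$ by Lemma \ref{lem:vanish}.

If $S\in\{0,-\hf\}$, both $\pi^\pm$ are surjective and $G^-=\C$. For $S=0$ we have $G^+=\C$, and $T_3$ is a line. For $S=-\hf$ we have $G^+=\C+\C\varphi$, and $\varphi$ identifies $E_3$ with a nonzero multiple of $E_1$. In both cases, up to a shift of the grading,
\[
\overline\Omega=T_1\otimes T_2\big/\big(\operatorname{Im}(E_1+E_2)+\operatorname{Im}(F_1+F_2)\big).
\]
Since $F_a=h_aE_a^{-1}$, we have $F_1+F_2\equiv(h_1-h_2)E_1^{-1}$ modulo $E_1+E_2$. Hence $\cN=1$ if $h_1=h_2$, and $\cN=0$ otherwise. \qed

\section{On vertex tensor categories}

A vertex tensor category in the sense of \cite{HLZ} has, among others, the following two properties. First, for any two objects the functor of intertwining operators is represented by an object $M_1\boxtimes M_2$. Second, products $\mathcal Y_1(w_1,z_1)\mathcal Y_2(w_2,z_2)$ converge absolutely for $|z_1|>|z_2|>0$. In this section we show that both fail for $\cC^{fin}$.

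\begin{proposition}\label{prop:notensor}
Let $M$ be irreducible and not degenerate. Then $M\boxtimes M'$ does not exist in any full subcategory of $\cC$ which contains all $\cR^0_{h,[0]}$. In particular, neither $\cC^{fin}$ nor $\cC$ is a vertex tensor category.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:fusion}, $\cN(M,M',\cR^0_{h,[0]})\ge1$ for every $h\ne0$. So $M\boxtimes M'$ would map onto each of the pairwise non-isomorphic irreducible modules $\cR^0_{-n,[0]}$, $n\ge1$. Each of them has a nonzero vector with $J(0)=L(0)=0$. That weight space of $M\boxtimes M'$ would be infinite-dimensional.
\end{proof}

This obstruction is absent for degenerate modules. By Theorem \ref{thm:fusion}, two of them fuse into at most two irreducible modules, which are again degenerate. Here a second obstruction appears.

\begin{theorem}\label{thm:diverge}
Let $M=\cH^i_{n,\theta}$ with $i\in\Z$ and $n\ne0$. Let $\mathcal Y_1$ and $\mathcal Y_2$ be nonzero intertwining operators of types $\binom M{M\ V}$ and $\binom V{M'\ M}$. Then, for some vectors $w_1,\dots,w_4$, the series
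\[
\Phi_\zeta(w_1\otimes w_2\otimes w_3\otimes w_4)=\langle w_4,\mathcal Y_1(w_1,1)\mathcal Y_2(w_2,\zeta)w_3\rangle
\]
does not converge throughout $0<|\zeta|<1$.
\end{theorem}
\begin{proof}
By conjugation take $n>0$. By Rolle's theorem, the polynomial $\partial_z^n\big(z^n(z-1)^n\big)$ has a root $\zeta_0\in(0,1)$. Then the form
\[
\frac{z^n(z-1)^n}{(z-\zeta_0)^{n+1}}\,dz
\]
has no residue at $\zeta_0$, and hence none at $\infty$. So it equals $d\varphi$ for a non-constant rational function $\varphi$.

Place $M,M',M,M'$ at $1,\zeta_0,0,\infty$. At $0$ and $1$ we have $\varphi\in\C+t_a^{n+1}\C[[t_a]]=B_a(n)$. At $\zeta_0$ and $\infty$ we have $\varphi\in B_a(-n)$. By Lemmas \ref{lem:coinv} and \ref{lem:vanish}, there is no nonzero invariant form for these four points.

All the series $\Phi_\zeta(w)$ lie in $\zeta^\gamma\C((\zeta))$ for a single $\gamma$. They are not all zero, because the coefficients of $\mathcal Y_2$ span the irreducible module $V$. Suppose that they all converge for $0<|\zeta|<1$. Then they are holomorphic near $\zeta_0$. Let $m$ be the least order of vanishing of $\Phi_\zeta(w)$ at $\zeta_0$, taken over all $w$. Then
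\[
\Psi=\lim_{\zeta\to\zeta_0}(\zeta-\zeta_0)^{-m}\,\Phi_\zeta
\]
is a nonzero linear form.

The Jacobi identities for $\mathcal Y_1$ and $\mathcal Y_2$ say that $\Phi_\zeta$ is invariant under $\h\otimes g$ for $g=z^l$, $(z-1)^l$ and $(z-\zeta)^l$, $l\in\Z$. On fixed vectors, each such identity is a finite linear relation among the $\Phi_\zeta(w)$. Its coefficients are rational in $\zeta$ and regular at $\zeta_0$. Passing to the limit, we find that $\Psi$ is invariant. This is a contradiction.
\end{proof}

The simplest example is $M=\widehat{\mathcal L}^+_{2,j}$, for which $n=1$ and $\zeta_0=\hf$.

Call a full subcategory $\mathcal T\subset\cC$ \emph{closed under fusion} if it contains every irreducible object of $\cC$ which receives a nonzero intertwining operator from two irreducible objects of $\mathcal T$.

\begin{corollary}\label{cor:tensor}
Let $\mathcal T\subset\cC$ be a vertex tensor category which is closed under fusion and contragredients. Then every irreducible module in $\mathcal T$ is a spectral flow of some $\widehat{\mathcal L}_{0,j}$.
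\end{corollary}
\begin{proof}
Let $M\in\mathcal T$ be irreducible. By Proposition \ref{prop:notensor} it is degenerate. By Theorem \ref{thm:diverge}, every module of type (H) in $\mathcal T$ has $s=0$. It remains to exclude $M=\cD^i_{s,\theta,[j]}$, where $s\in\hf+\Z$.

We apply Theorem \ref{thm:fusion}. If $[2j]=[2\theta]$, then $M$ fuses with itself into $\cH^{2i}_{2s,2\theta}$, and $2s\ne0$. Otherwise it fuses with itself into both modules $M_\pm=\cD^{2i}_{2s\pm\frac12,\,2\theta,\,[2j]}$. Then $M_+$ fuses with $M_-'$ into $\cH^0_{1,0}$. Both cases are contradictory.
\end{proof}

\section{Conclusion and future work}

We have described the category $\cC^{fin}$ by quivers with relations, and realized its relaxed blocks by inverse reduction. The projectivity conjectures of \cite{AB} hold, and the fusion rules between irreducible modules are determined. The vertex tensor category structure suggested in \cite{AB} does not exist.

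We leave two questions open.
\begin{itemize}
\item[(1)] Corollary \ref{cor:tensor} assumes closure under fusion. We do not know whether this hypothesis can be dropped.
\item[(2)] Theorem \ref{thm:fusion} concerns irreducible modules. It would be interesting to determine the logarithmic intertwining operators which involve the modules $\cP^i_{s,\theta}$.
\end{itemize}

\end{document}
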